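\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DF}{\mathcal{DF}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HHH}{\mathrm{HH}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rhom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

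\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The absolute Jacobian ring detects non-Fourier-Mukai functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\hookrightarrow\PP^{n+1}$ be a smooth hypersurface in characteristic zero. Every class $\eta\in\HHH^m(X,\OO_X(p))$ with $m\ge n+3$ and $f_*\eta=0$ gives an exact functor $\Psi_\eta:\D^b(X)\to\D^b(\PP^{n+1})$. K\"ung showed that $\Psi_\eta$ is not Fourier-Mukai under three further hypotheses, and checked these for odd dimensional quadrics.

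We decide for every $X$, $m$, $p$ and $\eta$ whether $\Psi_\eta$ is Fourier-Mukai. It fails to be so exactly when $m=n+3$, $p\le -n-3$, and $\eta$ is non-zero in the Jacobian ring formed with all derivations over $\Q$. In particular the answer depends on the transcendence of the coefficients of $X$. The proof replaces the tilting bundle by the $K$-theory of the affine cone.

We also show that every smooth hypersurface of dimension at least two over a field $\kk$ of characteristic zero has $2^{|\kk|}$ pairwise non-isomorphic non-Fourier-Mukai functors to $\D^b(\PP^{n+1})$, which is the largest possible number.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Results}

A complex on a product of two varieties can be used to transport complexes from one factor to the other.

\begin{definition}
Let $X$ and $Y$ be smooth projective. An exact functor $\D^b(X)\to\D^b(Y)$ is Fourier-Mukai if it is isomorphic, as an exact functor, to $\Phi_K=\mathrm{pr}_{Y*}(K\otimes\mathrm{pr}_X^*(-))$ for some kernel $K\in\D^b(X\times Y)$.
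\end{definition}

Fully faithful functors are of this form by D.~Orlov \cite{Or}, and so are functors with a dg-lift by B.~To\"en \cite{To}. The conjecture of \cite{BLL} that there are no other exact functors was refuted by A.~Rizzardo, M.~Van den Bergh and A.~Neeman \cite{RVN}. For a smooth hypersurface $f:X\hookrightarrow\PP^{n+1}$ of degree $d$ their construction attaches to a class
\begin{equation}\label{eq:eta}
\eta\in\ker\left(f_*:\HHH^m(X,\OO_X(p))\to\HHH^m(\PP^{n+1},f_*\OO_X(p))\right),\qquad m\ge n+3,
\end{equation}
an exact functor $\Psi_\eta:\D^b(X)\to\D^b(\PP^{n+1})$. Their counterexample is such a functor on the quadric threefold. F.~K\"ung computed the dimensions of the kernels \eqref{eq:eta}, which are often large, and gave the following criterion.

\begin{theorem*}[{\cite[Theorem 5.9]{K1}}]
Let $m=n+3$. Assume that there are an algebra $\Gamma$ and a $\Gamma$-equivariant sheaf $G$ such that the equivariant characteristic morphism $c_{G,\Gamma}$ does not kill $\eta$, that $\Ext^i(G(-p),G)=0$ for $i\ne n$, and that $\Ext^i(G,G(p+d))=0$ for $i=n-1,n-2$. Then $\Psi_\eta$ is not Fourier-Mukai.
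\end{theorem*}

He verified the hypotheses for one class on each odd dimensional quadric, with $G$ a tilting bundle. In the later preprint \cite{K2} he states that the quasi-coherent version of $\Psi_\eta$ is non-Fourier-Mukai for all $\eta\ne0$. For coherent sheaves the conclusion there is conditional on a continuity assumption. Non-Fourier-Mukai functors of other kinds were found by V.~Vologodsky in positive characteristic \cite{Vo}, by T.~Raedschelders, A.~Rizzardo and M.~Van den Bergh on varieties of dimension at least three with a tilting bundle \cite{RRV}, and by A.~Canonaco and M.~Ornaghi between $\PP^2$ and $\PP^1$ \cite{CO}.

We replace K\"ung's hypotheses by a necessary and sufficient condition which can be read off from the equation of $X$. Let $P=\kk[x_0,\dots,x_{n+1}]$ and $X=\{F=0\}$. Besides the Jacobian ideal we consider the \emph{absolute Jacobian ideal}:
\[
J=\left(\frac{\partial F}{\partial x_0},\dots,\frac{\partial F}{\partial x_{n+1}}\right),\qquad
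J_\Q=J+\left(\delta F\mid\delta\in\mathrm{Der}_\Q(\kk)\right),
\]
where $\delta$ acts on the coefficients of $F$. The embedding defines a class $\chi\in\HHH^2(X,\OO_X(-d))$. For $m=n+3$ the kernel \eqref{eq:eta} is zero if $n$ is even. If $n$ is odd, it is identified with the part of $P/J$ of degree $p+(n+3)d/2$ by $h\mapsto h\chi^{(n+3)/2}$ (Proposition~\ref{prop:jacobian}).

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\ge3$ and degree $d\ge2$ over a field $\kk$ of characteristic zero, and let $\eta$ be as in \eqref{eq:eta}. The following hold for all choices in the construction of $\Psi_\eta$.
\begin{enumerate}
\item If $m\ge n+4$, then $\Psi_\eta\cong f_*\oplus f_*(-p)[2-m]$. In particular $\Psi_\eta$ is Fourier-Mukai.
\item If $m=n+3$ and $n$ is even, then $\Psi_\eta$ is Fourier-Mukai.
\item If $m=n+3$, $n$ is odd and $\eta=h\chi^{(n+3)/2}$, then
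\[
\Psi_\eta\text{ is not Fourier-Mukai}\quad\Longleftrightarrow\quad p\le-n-3\ \text{ and }\ h\notin J_\Q.
\]
In this case, if $\eta'=h'\chi^{(n+3)/2}$ lies in the same kernel and $\Psi_{\eta'}\cong\Psi_\eta$, then $h'\in\kk^*h+J_\Q$.
\end{enumerate}
\end{theorem}

The choice $h=1$ gives a non-Fourier-Mukai functor on every odd dimensional hypersurface as above. For $d=2$ these are the examples of \cite{RVN} and \cite{K1}. If the coefficients of $F$ are algebraic over $\Q$, then $J_\Q=J$, so every non-zero $\eta$ with $m=n+3$ and $p\le-n-3$ gives a non-Fourier-Mukai functor. If they are algebraically independent, then $J_\Q$ contains all forms of degree $d$, and most candidates are Fourier-Mukai. So the condition $\eta\ne0$ alone does not suffice.

The proof gives a description of $\Psi_\eta$ by a derivation of the category of coherent sheaves. Other derivations give many more functors, also in even dimension.

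\begin{theorem}\label{thm:count}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\ge2$ over a field $\kk$ of characteristic zero. There are exactly $2^{|\kk|}$ isomorphism classes of non-Fourier-Mukai exact functors $\D^b(X)\to\D^b(\PP^{n+1})$.
\end{theorem}

For comparison, there are at most $|\kk|$ Fourier-Mukai functors.

\subsection{Proof strategy}

We do not use the obstruction theory of \cite{RVN,K1}. There are three steps.
\begin{enumerate}
\item The functor $\Psi_\eta$ is an extension of $f_*(-p)[2-m]$ by $f_*$. We lift it to complexes equipped with their canonical filtration, where $\Ext$-groups vanish above the dimension. So it splits for $m\ge n+4$. For $m=n+3$ it is determined by one derivation $\partial\zeta$ of $\mathrm{coh}(X)$, where $\chi\zeta=\pm\eta$.
\item We show that $\partial(h\chi^{(n+1)/2})$ is inner if $h\in J_\Q$ or $p\ge-n-2$. The first case holds because natural transformations do not distinguish $\kk$-linear from $\Q$-linear bimodule maps. For the second we borrow an argument of O.~Iyama \cite{Iy}.
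\item In the remaining case we show that if this derivation were inner, then $h\chi^{(n+1)/2}$ would act by zero on all graded perfect complexes supported at the vertex of the cone over $X$. We produce a complex on which it acts non-trivially from a class in $K_1$, using cdh-descent \cite{CHSW}. That twisted Hodge groups over $\Q$ occur in the $K$-theory of cones is due to G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel \cite{CHWW}.
\end{enumerate}

\section*{Notation}

The field $\kk$ has characteristic zero. Categories and functors are $\kk$-linear unless we say otherwise, and functors between derived categories are derived. We keep $f$, $P$, $F$, $n$ and $d$ from the introduction, and set
\[
\PP=\PP^{n+1},\qquad R=P/(F),\qquad \mm=R_{>0},\qquad t=d-n-2,\qquad \A=\mathrm{coh}(X).
\]
Thus $\omega_X=\OO_X(t)$. We write $f_*(-p)$ for the functor $A\mapsto f_*A(-p)$, and $(-)^*$ for the $\kk$-dual.

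\section{Preliminaries: the Candidate Functors}

We collect what we need from \cite{RVN}, in the form given in \cite[\S5.1]{K1}. An affine cover of $\PP$ and the induced cover of $X$ determine $\kk$-linear categories $\Y$ and $\X$ and a functor $f:\Y\to\X$. There are fully faithful embeddings $\D^b(X)\subset\D(\X)$ and $\D^b(\PP)\subset\D(\Y)$, under which $f_*$ is restriction of scalars. The line bundle $\OO_X(p)$ gives an invertible bimodule $\X(p)$, and $\HHH^*(X,\OO_X(p))=\HHH^*(\X,\X(p))$.

\begin{construction}[{\cite{RVN}, \cite[Propositions 5.5 and 5.6]{K1}}]\label{con:Psi}
For $\eta$ as in \eqref{eq:eta} let $\X_\eta=\X\oplus\X(p)[m-2]$ be the $A_\infty$-category whose only higher product is $\mathrm{m}_m=\eta$. Let $\pi:\X_\eta\to\X$ be the projection and $\pi^!=\Rhom_{\X_\eta}(\X,-)$ the right adjoint of $\pi_*$. There are an exact functor $L:\D^b(X)\to\D(\X_\eta)$ with $\pi^!L\cong\id$ as exact functors, and an $A_\infty$-functor $\widetilde f:\Y\to\X_\eta$ with $\pi\widetilde f=f$. One sets $\Psi_\eta=\widetilde f_*L$.
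\end{construction}

We use no other property of $L$ and $\widetilde f$, and we pass to dg-hulls without comment. The triangle of bimodules $\X(p)[m-2]\to\X_\eta\to\X$ induces a triangle of dg-functors of $V\in\D(\X_\eta)$:
\begin{equation}\label{eq:triangle}
\pi_*\pi^!V\to V\to\pi_*(\pi^!V)(-p)[2-m]\to\pi_*\pi^!V[1].
\end{equation}

The class $\chi$ is defined by the triangle of graded $R\otimes^L_PR$-modules
\begin{equation}\label{eq:chi}
R(-d)[1]\to R\otimes_P^LR\to R\xrightarrow{\ \chi\ }R(-d)[2].
\end{equation}
On $X$ its second term becomes the kernel of $f^*f_*$. So \eqref{eq:chi} yields natural triangles
\begin{equation}\label{eq:nu}
\Rhom_X(A,B)\to\Rhom_\PP(f_*A,f_*B)\xrightarrow{\ \nu\ }\Rhom_X(A,B(d))[-1]
\end{equation}
and the exact sequence of \cite[Proposition 9.5.1]{RVN}:
\begin{equation}\label{eq:les}
\HHH^{m-1}(\PP,f_*\OO_X(p))\xrightarrow{\nu}\HHH^{m-2}(X,\OO_X(p+d))\xrightarrow{\chi}\HHH^m(X,\OO_X(p))\xrightarrow{f_*}\HHH^m(\PP,f_*\OO_X(p)).
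\end{equation}
By adjunction $\HHH^*(\PP,f_*\OO_X(p))$ is the graded space of morphisms from the kernel of $f_*(-p)$ to that of $f_*$.

\section{Filtered extensions and the secondary characteristic morphism}

In this section $n\ge2$ and $d$ is arbitrary.

\subsection{Derivations}

\begin{definition}
Let $\C$ be a linear category and $\E(A,B)$ a $\C$-bimodule, contravariant in $A$. A derivation is a family of linear maps $D:\C(A,B)\to\E(A,B)$ with $D(g'g)=D(g')g+g'D(g)$. A trivialization of $D$ is a family $\psi_A\in\E(A,A)$ with $D(g)=\psi_Bg-g\psi_A$ for all $g:A\to B$. We call $D$ inner if it has a trivialization, and write $\HHH^1(\C,\E)$ for derivations modulo inner ones.
\end{definition}

\begin{lemma}\label{lem:reflect}
Let $\cS\subset\C$ be a full subcategory whose inclusion has a right adjoint $\tau$. Assume that $\E(A,B)\to\E(\tau A,B)$ is always bijective. Then for every derivation $D$, each trivialization of $D|_\cS$ extends uniquely to one of $D$. The same holds if the inclusion has a left adjoint $\rho$ and $\E(A,B)\to\E(A,\rho B)$ is always bijective.
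\end{lemma}
\begin{proof}
Let $c_A:\tau A\to A$ be the counit. The equation $D(c_A)=\psi_Ac_A-c_A\psi_{\tau A}$ has a unique solution $\psi_A$. After subtracting the inner derivation of $\psi$, the derivation $D$ vanishes on $\cS$ and on all $c_A$. Then $D(g)c_A=D(gc_A)=D(c_B\circ\tau g)=0$, so $D(g)=0$. The second statement is dual.
\end{proof}

\begin{corollary}\label{cor:above}
For $r>n$, every derivation of $\D^b(X)$ with values in $\Hom(A(-p),B[r])$ has exactly one trivialization.
\end{corollary}
\begin{proof}
Let $A,B$ lie in the subcategory $\D^{[a,b]}$ of complexes with cohomology in degrees $[a,b]$. There are no morphisms of degree greater than $n$ from $\cH^b(A)(-p)[-b]$ to $B$. So Lemma~\ref{lem:reflect} applies to $\D^{[a,b-1]}\subset\D^{[a,b]}$ and $\tau=\tau_{<b}$. By induction, starting from the zero category, there is a unique trivialization on each $\D^{[a,b]}$. By uniqueness these glue.
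\end{proof}

\subsection{Filtered Extensions}

We write $\DF$ for the derived category of complexes with a finite increasing filtration \cite[\S3.1]{BBD}. For a bounded complex $A$ let $A^\tau$ be $A$ filtered by the truncations $\tau_{\le i}A$. Let $\Sigma$ be the shift combined with the reindexing for which $\Sigma A^\tau=(A[1])^\tau$.

\begin{lemma}\label{lem:filtered}
Let $Z$ be smooth of dimension $N>0$ and $A,B\in\D^b(Z)$. Then
\[
\Hom_{\DF}(A^\tau,B^\tau[r])=\begin{cases}\Hom(A,B)&r=0,\\ \prod_i\Ext^N(\cH^iA,\cH^iB)&r=N,\\0&r>N.\end{cases}
\]
\end{lemma}
\begin{proof}
The complex $\Rhom(A,B)$ has a finite filtration with pieces $\Rhom(\cH^iA,\cH^lB)[i-l]$, and $\Rhom_{\DF}(A^\tau,B^\tau)$ is the subcomplex formed by the pieces with $l\le i$. The pieces with $l>i$ lie in positive degrees, and those with $l<i$ lie in degrees less than $N$.
\end{proof}

Let $(Z,\Phi',\Phi'')$ be either $(\PP,f_*,f_*(-p))$ or $(X,-\otimes\OO_X(q),\id)$. Put $N=\dim Z$ and $\E(A,B)=\Ext^N_Z(\Phi''A,\Phi'B)$ for $A,B\in\A$.

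\begin{definition}
A filtered extension of degree $r$ is a functor $G:\D^b(X)\to\DF(Z)$ commuting with $\Sigma$, together with natural transformations
\[
(\Phi'A)^\tau\to GA\to(\Phi''A)^\tau[-r]
\]
which are compatible with $\Sigma$ and form part of a distinguished triangle for every $A$. Forgetting filtrations gives the underlying functor $\D^b(X)\to\D^b(Z)$, which commutes with shifts.
\end{definition}

If $r\ge N$ these triangles split by Lemma~\ref{lem:filtered}. After choosing splittings $G(g)$ is a triangular matrix, whose off-diagonal entry is a derivation in $g$. For $r=N$ its restriction to $\A$ defines a class $[G]\in\HHH^1(\A,\E)$.

\begin{proposition}\label{prop:ext}
\begin{enumerate}
\item Every filtered extension of degree $r>N$ is split.
\item A filtered extension $G$ of degree $N$ is determined by $[G]$ up to an isomorphism of extensions compatible with $\Sigma$.
\item Every class in $\HHH^1(\A,\E)$ comes from a filtered extension whose underlying functor is exact.
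\item If $G$ and $G'$ have degree $N$ and their underlying functors are isomorphic on $\A$, then $[G']\in\kk^*[G]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:filtered} the splittings are unique, natural and compatible with $\Sigma$.

(2) Isomorphisms of extensions are trivializations of the difference of the two derivations. This difference takes values in $\prod_i\E(\cH^iA,\cH^iB)$. Apply Lemma~\ref{lem:reflect} to $\D^{\le i}\subset\D^b(X)$, and then its dual form to $\A[-i]\subset\D^{\le i}$. It shows that trivializations of the $i$-th component correspond bijectively to trivializations on $\A[-i]$. Choose one on $\A$ and transport it to all $\A[-i]$ by $\Sigma$. The resulting isomorphism commutes with $\Sigma$ by uniqueness.

(3) Let $D$ be a derivation of $\A$. Extend it to $\D^b(X)$ by $g\mapsto(D(\cH^ig))_i$, identifying the factors by $\Sigma$, and use this as the off-diagonal entry. We claim that $D$ can be trivialized on the arrows of any long exact sequence of sheaves. Applied to the cohomology sequence of a distinguished triangle, this identifies its image with its image under $\Phi'\oplus\Phi''[-N]$, so exactness follows.

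Break the sequence into short exact sequences $0\to I\xrightarrow{u}A\xrightarrow{v}I'\to0$. It suffices to find $\psi\in\E(A,A)$ with $\psi u=D(u)$ and $v\psi=-D(v)$. The bimodule $\E$ is right exact in both variables, so we can solve the first equation. Then $(v\psi+D(v))u=D(vu)=0$. Hence $v\psi+D(v)=v\psi'v$ for some $\psi'\in\E(I',A)$, and $\psi-\psi'v$ solves both equations.

(4) On sheaves an isomorphism is triangular for degree reasons. Its diagonal entries are automorphisms of the identity functor of $\A$, hence scalars.
\end{proof}

\subsection{The secondary characteristic Morphism}

Let $\gamma$ be a closed natural transformation between two dg-functors. Suppose that it is null-homotopic on each object of some full subcategory, say $\gamma_A=ds_A$. Then
\[
g\longmapsto[s_Bg-gs_A]
\]
is a derivation of the homotopy category of that subcategory. We denote its class by $\partial\gamma$. The class depends only on the morphism of dg-bimodules defined by $\gamma$ in the derived category. The formula shows that it is linear in $\gamma$ and compatible with dg-functors and with morphisms of the coefficient bimodules. Up to a fixed sign it is the class of the extension given by the fibre of $\gamma$.

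Since $\Ext^{n+1}$ vanishes on $\A$, we obtain in particular maps
\[
\partial:\HHH^{n+1}(X,\OO_X(q))\to\HHH^1(\A,\E_q),\qquad\E_q(A,B)=\Ext^n_X(A,B(q))=\Hom(B,A(t-q))^*,
\]
which commute with multiplication by $P$. By \eqref{eq:nu} we have an isomorphism of $\A$-bimodules
\begin{equation}\label{eq:nuiso}
\nu:\Ext^{n+1}_\PP(f_*A(-p),f_*B)\xrightarrow{\sim}\E_{p+d}(A,B).
\end{equation}

\section{Jacobian rings give kernels in Hochschild cohomology}

In this section $n\ge3$ and $d\ge2$. We compute the kernel of $f_*$ in degree $n+3$, and then the kernel of $\partial$.

\subsection{The Kernel of the direct Image}

The local-to-global filtration of $\HHH^*(X,\OO_X(q))$ has graded pieces $\HH^a(X,\wedge^bT_X(q))$ by the Hochschild-Kostant-Rosenberg theorem \cite{Sw}. In degree $n+1$ its smallest step is the subspace
\[
V_q=\HH^n(X,T_X(q))\subset\HHH^{n+1}(X,\OO_X(q)).
\]
The next statement is a multiplicative form of the relevant case of \cite[Theorem 4.14]{K1}. The computation is the classical one behind Griffiths' description of Hodge groups by the Jacobian ring.

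\begin{proposition}\label{prop:jacobian}
The kernel of multiplication by $\chi$ on $\HHH^{n+1}(X,\OO_X(q))$ is $V_q$. If $n$ is even, this is the whole space. If $n=2j-1$, then $h\mapsto h\chi^j$ induces an isomorphism
\[
(P/J)_{q+jd}\xrightarrow{\sim}\HHH^{n+1}(X,\OO_X(q))/V_q.
\]
So by \eqref{eq:les} the kernel \eqref{eq:eta} for $m=n+3$ is zero, respectively $(P/J)_{p+(j+1)d}\,\chi^{j+1}$.
\end{proposition}
\begin{proof}
Applying $\mathcal{E}xt_{X\times X}(-,\OO_\Delta)$ to the triangle of kernels defined by \eqref{eq:chi} gives the exact sequences
\begin{equation}\label{eq:wedge}
0\to\wedge^bT_X\to\wedge^bT_\PP|_X\to\wedge^{b-1}T_X(d)\to0.
\end{equation}
So $\chi$ acts on the graded pieces by the connecting maps
\[
\HH^{a-1}(\wedge^{b-1}T_X(l+d))\to\HH^a(\wedge^bT_X(l)).
\]
In particular it kills $V_q$. For $0<a<n$ we have $\HH^a(\wedge^bT_X(l))=0$ unless $a=b$ or $a+b=n$, by Br\"uckmann's computation \cite[Lemma 4.4]{K1}. So the quotient by $V_q$ is zero for even $n$, and is $\HH^j(\wedge^jT_X(q))$ for $n=2j-1$.

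Let $n=2j-1$ and $0<a<n$. By Bott's formula $\HH^a(\wedge^bT_\PP|_X(l))$ vanishes except in two cases, where it is one-dimensional. If $a+b=n+1$ and $l=-n-2$, it is spanned by a power of the hyperplane class, and injects into the cohomology of the quotient $\Omega_X^a$ in \eqref{eq:wedge}. If $a+b=n$ and $l=t$, then by Serre duality it is the image of the cohomology of the subbundle $\Omega^a_X$. Therefore the connecting maps with $a=b$ are surjective for $1\le b\le j$ and injective for $2\le b\le j+1$. For $b=1$ the source is $R_{l+d}$ and the kernel is the image of $\HH^0(T_\PP|_X(l))$. By the Euler sequence this is the image of $J$.
\end{proof}

\subsection{The Kernel of the secondary characteristic Morphism}

For the rest of the section let $n=2j-1$, so that $\dim R=2j$.

\begin{theorem}\label{thm:kernel}
Let $h\in P_{q+jd}$ and $v\in V_q$. Then $\partial(h\chi^j+v)=0$ if and only if $v=0$ and at least one of the conditions $q\ge t$, $h\in J_\Q$ holds.
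\end{theorem}

By \eqref{eq:chi} the class $h\chi^j$ comes from a morphism $R\to R(q)[2j]$ of graded bimodules. So it also acts on complexes of graded $R$-modules.

\begin{lemma}\label{lem:v}
If $\partial(h\chi^j+v)=0$, then $v=0$.
\end{lemma}
\begin{proof}
On the modules $R(i)$ the class $h\chi^j$ is null-homotopic, and the resulting derivation has values in $\Ext^n_R(R(i),R(i'))=0$. So $\partial(h\chi^j)$, and hence $\partial v$, is inner on the line bundles $\OO_X(i)$.

Cover $X$ by the complements of $n+1$ hyperplanes, with intersection $U$. Then $v$ is the image of a vector field $\widetilde v\in\Gamma(U,T_X(q))$ under the \v{C}ech map $\OO_U\to\OO_X[n]$. In a trivialization of $\OO_U(1)$ the derivation $\partial\widetilde v$ is $g\mapsto\widetilde v(g)$, up to sign. Every $\alpha\in\HH^0(\Omega_X^1(t-q))$ can be written as $\sum\phi_i\,dx_i$ with $\phi_i\in R$ and $\sum\phi_ix_i=0$, by the conormal and Euler sequences. Regard $x_i$ as a map $\OO_X\to\OO_X(1)$. Then the Serre pairings satisfy
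\[
\langle v,\alpha\rangle=\pm\sum_i\langle(\partial v)(x_i),\phi_i\rangle.
\]
For an inner derivation the right side is zero, because $\sum\phi_ix_i=0$. So $v=0$.
\end{proof}

\begin{lemma}\label{lem:abs}
If $h\in J_\Q$, then $\partial(h\chi^j)=0$.
\end{lemma}
\begin{proof}
Write $h=\delta(F)$ for a homogeneous $\Q$-linear derivation $\delta$ of $P$. It defines a class in
\[
\Ext^1_{P\otimes_\Q P}(P,R)=\Ext^1_{R\otimes_\Q R}(R\otimes^L_PR,R)
\]
whose restriction to the first term of \eqref{eq:chi} is $\pm h$. So $h\chi$, and hence $h\chi^j$, is zero in the derived category of graded $R\otimes_\Q R$-modules. Thus the map $\Theta\to R$ from the fibre of $h\chi^j$ has a section there. Tensoring over $R$ gives a natural section of $\Theta\otimes_R^LC\to C$ for graded complexes $C$, and this descends to $\D^b(X)$.
\end{proof}

The next proof uses the dual of the chain of subcategories in \cite{Iy}.

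\begin{lemma}\label{lem:iyama}
We have $\HHH^1(\A,\E_t)=0$.
\end{lemma}
\begin{proof}
Recall that $\E_t(A,B)=\Hom(B,A)^*$. The trivializations of a derivation $D$ on finitely many objects form a finite-dimensional affine space. An inverse limit of such spaces is non-empty if all of them are. So it suffices to trivialize $D$ on a subcategory containing a given sheaf $M_0$ and its summands.

Let $M_{i+1}$ be the quotient of $M_i$ by the subsheaf killed by the radical of $\End(M_i)$. This subsheaf is non-zero if $M_i\ne0$, so $M_i=0$ for large $i$. Moreover $M_{i+1}$ embeds into a power of $M_i$. Let $\cS_i$ consist of the summands of finite sums of the $M_l$ with $l\ge i$. By induction on the length of the chain we may assume that $D$ is inner on $\cS_1$.

Let $M$ be an indecomposable summand of $M_0$ which is not in $\cS_1$, and let $\rho M$ be its image in $M_1$, a direct summand. Take $g:M\to B$ with $B\in\cS_0$, and assume that $g$ is not a split monomorphism. Its composite with an embedding of $B$ into a power of $M_0$ lies in the radical. So $g$ factors uniquely through $\rho M$. It follows that $\cS_1\subset\cS_0$ has a left adjoint $\rho$, and that we have an exact sequence
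\[
0\to\Hom(\rho B,A)\to\Hom(B,A)\to\overline{\cS}(B,A)\to0,
\]
where the quotient category $\overline{\cS}=\cS_0/\cS_1$ is semisimple.

By Lemma~\ref{lem:reflect} the derivation induced by $D$ with values in $\Hom(\rho B,A)^*$ is inner. So we may assume that $D$ has values in $\overline{\cS}(B,A)^*$. It then kills all maps factoring through $\cS_1$ and descends to $\overline{\cS}$. This category is Morita equivalent to a separable $\kk$-algebra, so $D$ is inner.
\end{proof}

\subsection{Perfect Complexes on the Cone}

From now on $e=t-q>0$ and $\zeta=h\chi^j$. The remaining part of Theorem~\ref{thm:kernel} follows from the next two propositions.

\begin{proposition}\label{prop:perfect}
If $\partial\zeta=0$, then $\zeta_C=0$ for every graded perfect $R$-complex $C$ supported at $\mm$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:ext}(2) the fibre of $\zeta$ splits naturally on all of $\D^b(X)$. For graded perfect $C,C'$, represent the triangle
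\[
\Rhom(C,\RG_\mm C'(q))\to\Rhom(C,C'(q))\to\Rhom_X(\widetilde C,\widetilde C'(q))
\]
by a short exact sequence of dg-bimodules. In the third term there are null-homotopies $s_C$ of $\zeta_C$ such that $s_{C'}g-gs_C$ is a coboundary for every morphism $g:C\to C'$. Lift the $s_C$ to the middle term. Then $\zeta_C-ds_C$ is a cocycle in the first term, and its class
\[
\theta_C:C\to\RG_\mm C(q)[2j]
\]
is natural in $C$. If $C$ is supported at $\mm$, then $\theta_C=\zeta_C$.

The module $\HH_\mm^{2j}(R)$ is the graded dual of $R(t)$. So by local duality $\theta_C$ is a linear form $\lambda_C$ on $\Hom(C,C(e))$. Naturality says that
\begin{equation}\label{eq:cyclic}
\lambda_C(ba)=\lambda_{C'}(ab)\qquad\text{for }a:C\to C'\text{ and }b:C'\to C(e).
\end{equation}
If $C$ is supported at $\mm$, every $\phi:C\to C(e)$ is nilpotent. So it suffices to show $\lambda_C(\phi)=0$ for every graded perfect $C$ and every nilpotent $\phi$.

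Let $C$ be a minimal complex of free modules in degrees $[r,r']$ with $r<r'$. Choose a non-zero homogeneous element of $\HH^{r'}(C)$ killed by $\phi$. Let $a:C\to C'$ be the map to the cone of the corresponding map $R(-i)[-r']\to C$. Then $\phi=ba$ for some $b$, and $ab$ is nilpotent. By \eqref{eq:cyclic} we may replace $(C,\phi)$ by $(C',ab)$. Now $C'$ still lies in degrees $[r,r']$, and $\HH^{r'}(C')$ is a proper quotient of $\HH^{r'}(C)$. After finitely many steps this module vanishes and $r'$ drops. So we may assume that $C$ is a free module placed in degree $r$.

In that case \eqref{eq:cyclic} expresses $\lambda_C(\phi)$ as a sum over the diagonal entries of $\phi$. The form $\lambda_{R(i)[-r]}$ on $R_e$ is independent of $i$, by \eqref{eq:cyclic} and $R_e=R_1R_{e-1}$. So $\lambda_C(\phi)=\lambda_{R[-r]}(\tr\phi)$. As $R$ is reduced and $\phi$ is nilpotent, $\tr\phi=0$.
\end{proof}

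To construct complexes we use the following results. Here $K$ is non-connective $K$-theory. Hochschild homology $\HHH$ and negative cyclic homology $\HN$ are taken over $\Q$ unless a base is indicated.
\begin{enumerate}
\item[(a)] $K$ and $\HHH$ send sequences of dg-categories which are exact up to summands to fibre sequences \cite{TT,Ke}. In particular the category $\Perf_\mm(R)$ of perfect complexes supported at $\mm$ has Hochschild homology $\HHH^\mm(R):=\RG_\mm\HHH(R)$.
\item[(b)] There is a natural Chern character $K\to\HN$. Its composite $\mathrm{ch}$ with $\HN\to\HHH$ sends $[C]\in K_0$ to the trace $\tr(\id_C)$. For schemes of finite type over $\kk$, the fibre of $K\to\HN$ sends abstract blow-up squares to homotopy cartesian squares \cite[\S4]{CHSW}.
\item[(c)] There is a Hodge decomposition $\HHH(R)=\bigoplus_l\wedge^l\LL_{R/\Q}[l]$, and likewise over $P$. It is functorial and compatible with tensor products \cite{BF}.
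\end{enumerate}

\begin{proposition}\label{prop:K}
If $h\notin J_\Q$, then $\zeta_C\ne0$ for some graded perfect $R$-complex $C$ supported at $\mm$.
\end{proposition}
\begin{proof}
\emph{Step 1: a class in Hochschild homology.} Let $E=\HH^{2j}_\mm(R)$, so that $E_i=(R_{t-i})^*$. Choose $\epsilon\in E_{t-\deg h}$ with $J_\Q\epsilon=0$ and $h\epsilon\ne0$. The ideal $J_\Q$ is generated by the coefficients of $dF$ in the free module $\Omega^1_{P/\Q}$. The derived exterior power $\wedge^l\LL_{R/\Q}$ is the complex of free modules
\[
R(-ld)\xrightarrow{dF}\Omega^1_{P/\Q}\otimes_P R(d-ld)\to\dots\to\Omega^l_{P/\Q}\otimes_P R
\]
in degrees $[-l,0]$. Since $\RG_\mm R=E[-2j]$, we find
\begin{equation}\label{eq:hodge}
\HH^j_\mm(\wedge^j\LL_{R/\Q})=\{\epsilon'\in E(-jd)\mid J_\Q\epsilon'=0\},\qquad\HH^j_\mm(\wedge^{j-1}\LL_{R/\Q})=0.
\end{equation}
So $\epsilon$ defines a class $\xi\in\HHH_0^\mm(R)$ in the $j$-th Hodge summand. Its weight for the grading of $R$ is $t-\deg h+jd=e$.

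\emph{Step 2: lifting to $K_1$.} Let $S=\mathrm{Spec}\,R$. Let $\widetilde S\to S$ be the blow-up of the vertex $o$, with exceptional divisor $X$. For $G=K,\HN,\HHH$ let $\mathcal F_G$ be the total fibre of $G$ on the square formed by $X$, $\widetilde S$, $o$ and $S$. Since $\widetilde S\setminus X=S\setminus o$, it can be computed with supports over $o$. By (b) we have $\mathcal F_K\simeq\mathcal F_{\HN}$.

The complexes $\HHH(X)$ and $\HHH(o)$ have weight zero. The local cohomology sheaves $\cH^1_X(\Omega^l_{\widetilde S/\Q})$ have weights at most zero. Indeed, in a fibre coordinate $z$ of weight one they are spanned, over the forms on $X$, by $z^{-i}$ and $z^{-i}dz$ with $i\ge1$. So $\mathcal F_{\HHH}\to\HHH^\mm(R)$ is an equivalence in weight $e$, and $\xi$ lifts to $\mathcal F_{\HHH}$. Connes' operator $B:\HHH[1]\to\HHH$ factors naturally through $\HN$. Hence there is a class
\[
\kappa\in K_1(\Perf_\mm R)\qquad\text{with}\qquad\mathrm{ch}(\kappa)=B\xi.
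\]

\emph{Step 3: a graded complex.} Let $s$ be a variable of degree one. The map $a:R\to R[s^{\pm1}]$, $x_i\mapsto x_i/s$, identifies $R$-modules with graded $R[s^{\pm1}]$-modules. So there is a localization sequence
\[
\Perf^{\mathrm{gr}}_{(\mm,s)}R[s]\to\Perf^{\mathrm{gr}}_\mm R[s]\to\Perf_\mm R.
\]
The boundary of $\kappa$ is the class of an object $C$ of the first category. It has cohomology of finite length and finite Tor-dimension over $R$. So it is a graded perfect $R$-complex supported at $\mm$, with an endomorphism $s$.

Now forget the grading. By naturality, $\mathrm{ch}[C]$ is the boundary of $Ba_*\xi$ for the localization $R[s]\to R[s^{\pm1}]$. In the K\"unneth decomposition we have
\[
a_*\xi=\xi\otimes s^{-e}+\xi'\otimes s^{-e}\frac{ds}{s}.
\]
The first coefficient is found by setting $s=1$. The class $\xi'$ lies in the $(j-1)$-st Hodge summand of $\HHH^\mm_{-1}(R)$, so it vanishes by \eqref{eq:hodge}. The Hochschild homology of $\Perf_{(s)}\Q[s]$ consists of the polar parts of Laurent polynomials and of $1$-forms, and the boundary map takes polar parts. Thus
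\[
\mathrm{ch}[C]=\pm B\xi\otimes s^{-e}\pm e\,\xi\otimes s^{-e}\frac{ds}{s}.
\]
Multiplying by $s^e$, we see that the trace of $s^e$ on $C$, regarded as an $R[s]$-complex, is $\pm e\,\xi\otimes ds/s$. The class $\pm ds/s$ is the Chern character of $\Q[s]/(s)$, so the forgetful functor $\Perf_{(s)}\Q[s]\to\Perf\,\Q$ sends it to $1$. Therefore the trace of $s^e$ on the $R$-complex $C$ is
\[
\tr(s^e)=\pm e\,\xi\in\HHH_0^\mm(R).
\]

\emph{Step 4: evaluating $\zeta$.} We pass to Hochschild homology relative to $P$. The map
\[
\wedge^j\LL_{R/\Q}\to\wedge^j\LL_{R/P}=R(-jd)[j]
\]
is the projection to the first term. So the image $\overline\xi\in\HHH_0^\mm(R/P)=E(-jd)$ of $\xi$ is $\epsilon$, and $h\overline\xi\ne0$. The triangle \eqref{eq:chi} gives exact sequences
\[
\HH_\mm^{-i}(R)\to\HHH_i^\mm(R/P)\xrightarrow{\chi\cap}\HHH_{i-2}^\mm(R/P).
\]
So $\chi\cap$ is injective for $i>-2j$, and $\chi^j\cap h\overline\xi\ne0$. The trace $\Rhom_R(C,M\otimes_R^LC)\to\RG_\mm\HHH(R/P,M)$ is natural in the bimodule $M$. Hence
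\[
\tr(\zeta_C\circ s^e)=\zeta\cap\tr(s^e)=\pm e\,\chi^j\cap h\overline\xi\ne0,
\]
and so $\zeta_C\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Lemma~\ref{lem:v} we may assume $v=0$. The case $h\in J_\Q$ is Lemma~\ref{lem:abs}. If $q\ge t$, then $h$ is a $P$-linear combination of forms $h'$ of degree $t+jd=(j+1)(d-2)+1>0$. For these $\partial(h'\chi^j)=0$ by Lemma~\ref{lem:iyama}, so $\partial(h\chi^j)=0$. If $q<t$ and $h\notin J_\Q$, then $\partial(h\chi^j)\ne0$ by Propositions~\ref{prop:perfect} and~\ref{prop:K}.
\end{proof}

\section{The absolute Jacobian ring decides which candidates are Fourier-Mukai}

\subsection{Identifying the Candidate Functors}

We keep the assumptions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lift}
Together with its commutation with shifts, $\Psi_\eta$ is the underlying functor of a filtered extension $G_\eta$ of degree $m-2$.
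\end{proposition}
\begin{proof}
Let $V,V'\in\D(\X_\eta)$ have $\pi^!V=A$ and $\pi^!V'=B$ in $\D^b(X)$. Then \eqref{eq:triangle} and adjunction give a triangle
\begin{equation}\label{eq:homs}
\Rhom(A(-p),B[m-2])\to\Rhom(V,V')\xrightarrow{\pi^!}\Rhom(A,B).
\end{equation}
The same holds for filtered objects.

For each $A$, realize the finite sequence of maps $L\tau_{\le i}A\to L\tau_{\le i+1}A$ by a filtered object $\widetilde LA\in\DF(\X_\eta)$. Then $\pi^!\widetilde LA\cong A^\tau$. Since $m-2>n$, Lemma~\ref{lem:filtered} and the filtered version of \eqref{eq:homs} give
\[
\pi^!:\Hom_{\DF}(\widetilde LA,\widetilde LB)\xrightarrow{\sim}\Hom(A,B).
\]
This makes $\widetilde L$ a functor. The same argument gives unique isomorphisms $\widetilde L(A[1])\cong\Sigma\widetilde LA$ over the identity.

Let $L'$ be the underlying functor of $\widetilde L$. It agrees with $L$ on objects. For $V=LA$ and $V'=LB$, the map $\pi^!$ in \eqref{eq:homs} is surjective on cohomology, since $L$ gives a section. So its kernel in degree zero is $\Hom(A(-p),B[m-2])$. Morphisms act on this kernel through $\pi^!$, so it is a square-zero ideal. Hence $L-L'$ is a derivation with values in it, and Corollary~\ref{cor:above} gives an isomorphism $L\cong L'$. The two commutation isomorphisms with the shift differ by a trivialization of the zero derivation, so they agree by the same corollary.

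Now let $G_\eta=\widetilde f_*\widetilde L$. Applying $\widetilde f_*$ to \eqref{eq:triangle} makes it a filtered extension.
\end{proof}

\begin{proposition}\label{prop:link}
If $m=n+3$, then $\nu[G_\eta]=\partial\zeta$ for some $\zeta\in\HHH^{n+1}(X,\OO_X(p+d))$ with $\chi\zeta=\pm\eta$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the fibre of $\X\otimes^L_{\X_\eta}\X\to\X$. In the bar complex it is the subcomplex of tensors with at least one factor in $\X(p)$, and the quotient is the bar resolution of $\X$. So $\mathcal K$ lies in degrees at most $1-m$. The map $c:\mathcal K\to\X(p)[m-1]$ to its top cohomology multiplies out the tensors $x\otimes[\mu]\otimes x'$ and kills longer ones. The only part of the differential which leads from the quotient to these tensors is $\mathrm m_m$. Hence the composite
\[
\X\to\mathcal K[1]\xrightarrow{c}\X(p)[m]
\]
is $\pm\eta$. The map $\X\otimes^L_\Y\X\to\X\otimes^L_{\X_\eta}\X$ induced by $\widetilde f$ gives a map $\X(-d)[1]\to\mathcal K$ of fibres over $\X$. Let $\zeta$ be its composite with $c$. Then $\zeta\circ\chi=\pm\eta$.

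We regard $\zeta$ as an element of $\HHH^{n+1}(X,\OO_X(p+d))$ by twisting. Twisting on the other side, or letting bimodule maps act through $\Rhom$ in place of $\otimes$, changes a class only by a sign and by conjugation with a power of $\OO_X(1)$. This conjugation fixes $P$ and $\chi$, as they are defined on the cone. So it fixes $\eta$ by Proposition~\ref{prop:jacobian}, and $\chi\zeta=\pm\eta$ for each of these conventions.

Let $\gamma:f_*(\pi^!V)(-p)[2-m]\to f_*\pi^!V[1]$ be the image of the last map of \eqref{eq:triangle} under $\widetilde f_*$. Up to sign $[G_\eta]$ is the pullback of $\partial\gamma$ along $L$. The adjoint of $\gamma$ is obtained by applying $\Rhom_{\X_\eta}(-,V)$ to a composite of $\X_\eta$-$\X$-bimodule maps
\[
\X\otimes^L_\Y\X\to\X\otimes^L_{\X_\eta}\X\to\X(p)[m-1].
\]
Here the second map is adjoint to the connecting map of $\X(p)[m-2]\to\X_\eta\to\X$. Its restriction to $\mathcal K$ is determined by its effect on top cohomology, so it is $\pm c$. Applying $\nu$ means restricting to $\X(-d)[1]$. Thus $\nu\gamma=\pm\zeta\pi^!$ as morphisms of dg-functors. Since $\partial$ is natural and $\pi^!L\cong\id$, we get $\nu[G_\eta]=\pm\partial\zeta$, and the sign can be absorbed into $\zeta$.
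\end{proof}

\begin{proposition}\label{prop:FM}
Let $G$ be a filtered extension of $f_*(-p)$ by $f_*$ of degree $n+1$. Its underlying functor is Fourier-Mukai if and only if $\nu[G]\in\partial V_{p+d}$.
\end{proposition}
\begin{proof}
A class $\gamma\in\HHH^{n+2}(\PP,f_*\OO_X(p))$ is a morphism of kernels. Its fibre defines a filtered extension $G_\gamma$ of degree $n+1$ with Fourier-Mukai underlying functor, and $\nu[G_\gamma]=\pm\partial(\nu\gamma)$. By \eqref{eq:les} and Proposition~\ref{prop:jacobian}, the classes $\nu\gamma$ are exactly the elements of $V_{p+d}$. So the condition is sufficient by \eqref{eq:nuiso} and Proposition~\ref{prop:ext}(2).

Conversely let the underlying functor be isomorphic to $\Phi_K$. As in \cite{CS} we recover the cohomology sheaves of $K$. For large $i$ we have
\[
\cH^l\Phi_K(\OO_X(i))=\mathrm{pr}_{\PP*}\left(\cH^l(K)\otimes\mathrm{pr}_X^*\OO_X(i)\right),
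\]
compatibly with multiplication by $R$, and these graded modules determine $\cH^l(K)$. So $\cH^0(K)$ is the kernel of $f_*$, $\cH^{n+1}(K)$ is the kernel of $f_*(-p)$, and the other cohomology sheaves vanish. Hence $\Phi_K$ underlies some $G_\gamma$, and we conclude by Proposition~\ref{prop:ext}(4).
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:lift} and Proposition~\ref{prop:ext}(1), since $m-2>n+1$.

Let $m=n+3$ and $q=p+d$, and take $\zeta$ as in Proposition~\ref{prop:link}. If $n$ is even, then $\zeta\in V_q$ by Proposition~\ref{prop:jacobian}. So Proposition~\ref{prop:FM} gives (2).

Let $n=2j-1$ and $\eta=h\chi^{j+1}$. Then $\zeta\in\pm h\chi^j+V_q$ by Proposition~\ref{prop:jacobian}. By Proposition~\ref{prop:FM}, $\Psi_\eta$ is Fourier-Mukai if and only if $\partial(h\chi^j+v)=0$ for some $v\in V_q$. By Theorem~\ref{thm:kernel} this means that $h\in J_\Q$ or $q\ge t$, and the last condition is $p\ge-n-2$.

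Finally let $p\le-n-3$ and $\Psi_{\eta'}\cong\Psi_\eta$. By Proposition~\ref{prop:ext}(4) there are $\lambda\in\kk^*$ and $v\in V_q$ with $\partial((h'-\lambda h)\chi^j+v)=0$. So $h'-\lambda h\in J_\Q$ by Theorem~\ref{thm:kernel}.
\end{proof}

\begin{remark}
The second half of the proof of Proposition~\ref{prop:FM} only uses an isomorphism of functors on $\A$. So in the non-Fourier-Mukai case, even the restriction of $\Psi_\eta$ to coherent sheaves is not the restriction of a Fourier-Mukai functor.
\end{remark}

\begin{remark}
The proof of (1) only uses the global dimensions of the two categories of sheaves. So it applies to quasi-coherent sheaves as well, and for $m\ge n+4$ we disagree with the statement of \cite{K2} quoted in the introduction. For $m=n+3$ we make no claim about the quasi-coherent functor. No result of \cite{K2} is used here.
\end{remark}

\subsection{Examples}

\begin{example}
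Let $n$ be odd, $h=1$ and $p=-(n+3)d/2$. This is the class found in \cite[\S4.2]{K1}. We have $p\le-n-3$ and $1\notin J_\Q$, so $\Psi_\eta$ is non-Fourier-Mukai for every smooth hypersurface of degree $d\ge2$ and odd dimension $n\ge3$.
\end{example}

\begin{example}
Let $X\subset\PP^6$ have degree $7$, and let $m=8$ and $p=-8$. The kernel is $(P/J)_{20}$, which is the space of dimension $20993$ in \cite[\S4.3]{K1}. If the coefficients of $F$ are algebraic over $\Q$, we obtain pairwise non-isomorphic non-Fourier-Mukai functors indexed by $\PP^{20992}(\kk)$. If the coefficients are algebraically independent, then $(J_\Q)_{20}=P_{20}$ and all these candidates are Fourier-Mukai.
\end{example}

\begin{example}
Let $X$ be a smooth quintic threefold defined over $\Q$, and let $m=6$. For $p=-5$ the kernel has dimension $101$, and all candidates are Fourier-Mukai. For $p=-6$ it has dimension $135$, and no candidate with $\eta\ne0$ is Fourier-Mukai.
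\end{example}

\subsection{Application: the Number of non-Fourier-Mukai Functors}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The categories $\D^b(X)$, $\D^b(\PP)$ and $\D^b(X\times\PP)$ have skeleta with $|\kk|$ morphisms. So there are at most $2^{|\kk|}$ isomorphism classes of exact functors, and at most $|\kk|$ of them are Fourier-Mukai. Take $p=-n-4$. By \eqref{eq:nuiso} and Proposition~\ref{prop:ext}(3) and (4), it suffices to find $2^{|\kk|}$ pairwise non-proportional classes in $\HHH^1(\A,\E)$, where $\E(A,B)=\Hom(B,A(2))^*$.

Since $n\ge2$, there are $|\kk|$ prime divisors $W\subset X$, and each has positive dimension. For each $W$ choose linear forms $y_0,y_1$ such that $y_1/y_0$ is a transcendental element of $\kk(W)$. Choose also a $\kk$-linear form $\ell_W$ on $\Omega^1_{\kk(W)/\kk}$ with $\ell_W(d(y_1/y_0))=1$.

For $A\in\A$ let $\mu_W(A)$ be the socle of the stalk of $A$ at the generic point of $W$. It is a finite-dimensional $\kk(W)$-vector space. Choose a basis for each $A$, so that $\mu_W(g)$ is a matrix for each morphism $g$. For $g:A\to B$ and $\phi:B\to A(2)$ put
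\[
\langle D_W(g),\phi\rangle=\ell_W\,\tr\left(\mu_W(\phi/y_0^2)\cdot d\mu_W(g)\right).
\]
By the Leibniz rule $D_W$ is a derivation. Other bases change it by an inner derivation. A sheaf has finitely many associated points, so $D_\Lambda=\sum_{W\in\Lambda}D_W$ is a well-defined derivation for every set $\Lambda$ of prime divisors.

Regard $y_0$ and $y_1$ as maps $\OO_W\to\OO_W(1)$ and $\OO_W(1)\to\OO_W(2)$, and set
\[
z_W(D)=\langle D(y_1),y_0\rangle-\langle D(y_0),y_1\rangle.
\]
This linear form vanishes on inner derivations, because $y_0y_1=y_1y_0$. Using the bases $1$ and $y_0$ we find $z_W(D_W)=1$. For $W'\ne W$ we have $\mu_{W'}(\OO_W)=0$, so $z_W(D_{W'})=0$. Hence
\[
\Lambda=\{W\mid z_W(D_\Lambda)\ne0\},
\]
and the classes of the $D_\Lambda$ are pairwise non-proportional.
\end{proof}

\end{document}
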